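\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\coll}{coll}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\begin{center}
{\bf\LARGE Noisy Codewords with Unknown Permutations:\\[4pt]
The Subexponential Permuted Codes\\[4pt] Conjecture Is False}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Take random codewords of a linear code of length $n$, permute their coordinates and the alphabet of each coordinate with one secret key, and add substitution noise at a constant rate. Christ, Golowich, Gunn, Moitra and Wichs conjectured that the result is pseudorandom whenever the dual distance is $n^{\Omega(1)}$, and proposed that this holds even against subexponential time. We disprove the subexponential conjecture. For every $\epsilon>0$, we construct codes of dual distance $n^{\Omega(1)}$ that are distinguished from uniform in time $\exp((\log n)^{1+\epsilon})$, at every fixed noise rate below one. We also study the permuted puzzles conjecture, which arose in private information retrieval and has erasures in place of substitutions. When any constant fraction of the symbols is revealed, we distinguish permuted Reed--Solomon codes of dimension $o(n/\log^3 n)$ in time $n^{O(\log n)}$. The polynomial-time forms of the two conjectures remain open.
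\end{abstract}

\section{Introduction}

Much of code-based cryptography relies on the difficulty of telling noisy codewords from random strings. A code with an efficient decoder can serve this purpose only if it is disguised, and a natural disguise is to scramble both its coordinates and its symbols. This paper asks how much security that disguise provides.

Let $C\subseteq\F_q^n$ be a linear code. A \emph{key} consists of a permutation $\sigma$ of the coordinates and permutations $\pi_1,\dots,\pi_n$ of $\F_q$. For independent uniform codewords $c^1,\dots,c^T\in C$, we observe the $T\times n$ matrix
\begin{align}\label{eq:model}
Y_{sj}=\begin{cases}
\pi_j\big(c^s_{\sigma(j)}\big)&\text{with probability }1-\eta,\\
\text{a uniform element of }\F_q&\text{with probability }\eta,
\end{cases}
\end{align}
with independent noise in each entry. The task is to distinguish $Y$ from a uniform matrix without the key. If $C$ has dual distance $d$, then any $d-1$ columns of $Y$ are exactly uniform, so a successful test has to combine many columns.

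The \emph{permuted codes conjecture} of Christ, Golowich, Gunn, Moitra and Wichs \cite[Conjecture~3.1]{CGGMW} says that no polynomial-time test succeeds if the key is random, $q\le\poly(n)$, $\eta>0$ is constant and $d=n^{\Omega(1)}$. They also put forward a subexponential form \cite[Section~1.1]{CGGMW}: under the same hypotheses there is a constant $c>0$ such that tests running in time $2^{n^c}$ have negligible advantage. The second form is central to the intended application. Pseudorandom error-correcting codes \cite{CG} are used to watermark the output of language models, and the constructions preceding \cite{CGGMW} all admit quasi-polynomial attacks. Permuted codes were proposed as a way past that barrier.

Part of the evidence offered for the conjecture is that it follows from the general \emph{permuted puzzles conjecture} \cite[Conjecture~3.3]{CGGMW}, which amounts to replacing the substitutions in \eqref{eq:model} by erasures. Permuted puzzles originate in the first candidates for doubly efficient private information retrieval \cite{BIPW,CHR}, and Reed--Solomon codes are their standard test case.

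\subsection{Related work}

The model hides the code in three ways: by $\sigma$, by the $\pi_j$, and by noise. We know of no earlier attack running in time $2^{n^{o(1)}}$ on any code of polynomial dual distance when all three are present, for either kind of noise.

\subsubsection{Attacks on permuted codes}

Boyle, Holmgren, Ma and Weiss \cite{BHMW} and Blackwell and Wootters \cite{BW} independently broke the noiseless Reed--Solomon problem, which is the ``toy conjecture'' of \cite{BIPW}. They observed that the indicator vectors of the samples satisfy extra linear relations. As noted in \cite{BW}, this attack fails when each sample reveals a fresh random subset of the coordinates.

Christ et al.\ \cite[Theorem~4.5]{CGGMW} broke the noisy Reed--Solomon problem \emph{without} alphabet permutations, by finding a polynomial relation among a few rows. For the full model \eqref{eq:model} with a Reed--Solomon code of dimension $k$, Liu and Sakzad \cite{LS} analyze a test that counts agreements between pairs of rows. They estimate its sample cost as $2^{\Theta(k\log k)}$. On the positive side, over a constant alphabet, some number $T=\Omega(\log n)$ of samples is statistically close to uniform \cite[Theorem~4.3]{CGGMW}. General permuted puzzles are studied in \cite{BHW}.

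\subsubsection{Counterexamples to low-degree conjectures}

The low-degree conjecture similarly predicts that local uniformity, permutation symmetry and noise together imply hardness. Counterexamples to several of its forms have been built from algebraic codes \cite{HW,BHJK,Mao}. The closest to our work is that of Mao \cite{Mao}. He evaluates binary Reed--Muller codewords at points chosen to have no short linear dependencies, lifts each column of the data to its low-degree monomials, and detects the resulting loss of rank among the uncorrupted columns. The order of independence in that construction is polylogarithmic.

We take the monomial lift from \cite{CGGMW,Mao}, and from \cite{Mao} the idea of puncturing a polynomial code to remove short dependencies. To reach polynomial dual distance we use a growing alphabet. The permutations $\pi_j$ then make it impossible to compute the lift, and overcoming this is the main step of the paper.

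\subsection{Contributions}

We disprove the subexponential permuted codes conjecture by a test whose running time is $\exp((\log n)^{1+\epsilon})$. For erasures, we give a quasi-polynomial test for Reed--Solomon codes themselves. Both results are instances of general theorems about codes whose coordinatewise powers have small dimension.

The two tests share one procedure. It replaces each column by the set of all lifted vectors that agree with some of the observed equalities between its entries. It then repeatedly intersects a subspace with these sets and takes the span of what is left. On random data the subspace shrinks to zero, whereas on codewords it retains most of the true lifted columns.

\subsection{Organization}

Section~\ref{sec:setting} defines the testing problems. Section~\ref{sec:results} presents the theorems and the procedure behind them, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:discussion} describes what remains open. Some algebraic tools are collected in the appendix.

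\section{Background and problem setting}\label{sec:setting}

\subsection{Notation}

Logarithms are natural, and $[n]=\{1,\dots,n\}$. The span of the empty set is $\{0\}$. A code has dual distance greater than $d$ exactly when every set of at most $d$ coordinates of a uniform codeword is jointly uniform. Writing $*$ for the coordinatewise product, we set
\[
h_C(D):=\dim\spn\{c^1*\cdots*c^i \mid 0\le i\le D,\ c^1,\dots,c^i\in C\},
\]
where the empty product is the all-ones vector $\mathbf 1$.

For $Z\subseteq\F_q^b$, let $H_Z(D)$ be the dimension of the space of functions on $Z$ given by polynomials of total degree at most $D$. A \emph{collision} of $z\in\F_q^b$ is a pair of indices $\{s,t\}$ with $s\neq t$ and $z_s=z_t$. The number of collisions is denoted by $\coll(z)$.

\subsection{Formal problem setting}

We consider three ways of observing permuted codewords. In each, the \emph{null} distribution is obtained by replacing $C$ with $\F_q^n$.

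\paragraph{Substitutions.} We observe the matrix \eqref{eq:model}, whose rows are called samples.

\paragraph{Erasures.} Each entry $\pi_j(c^s_{\sigma(j)})$ is revealed independently with probability $\rho$, and is otherwise marked as erased.

\paragraph{Puzzles.} The key is a single permutation $\pi$ of $[n]\times\F_q$. A sample is the tuple
\[
\big(\pi(i_1,c_{i_1}),\dots,\pi(i_w,c_{i_w})\big),
\]
where $c\in C$ and $i_1,\dots,i_w\in[n]$ are fresh, independent and uniform. The permuted puzzles conjecture, as stated in \cite[Conjecture~3.3]{CGGMW}, asserts polynomial-time hardness for polynomial dual distance and $w\le(1-\Omega(1))n$.

\paragraph{Risk.} A test is a randomized algorithm that outputs ``code'' or ``null''. Its \emph{risk} is the sum of its two error probabilities, maximized over keys. A test with risk $\delta$ therefore has advantage at least $1-\delta$ for a random key. Our tests do not need a description of $C$.

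\medskip
In the first two models, we call $z_j:=(c^s_{\sigma(j)})_{s\in[T]}$ the $j$th \emph{true column}.

\subsection{Illustrative examples}

\paragraph{Example 1.} Let $C$ be a Reed--Solomon code of dimension $k<n$. Its dual distance is $k+1$. A product of at most $D$ polynomials of degree less than $k$ has degree at most $D(k-1)$, and so
\begin{align}\label{eq:rs}
h_C(D)\le kD\qquad(D\ge1).
\end{align}

\paragraph{Example 2.} Let $\phi(z)$ be the vector of all monomials of degree at most $D$ in the entries of $z$. Each row of the matrix $[\phi(z_1),\dots,\phi(z_n)]$ is a product of at most $D$ codewords, permuted by $\sigma$. Hence
\begin{align}\label{eq:lift}
\dim\spn\{\phi(z_1),\dots,\phi(z_n)\}\le h_C(D).
\end{align}
If the $\pi_j$ were absent, one could look for this loss of rank directly. When they are uniformly random, a column reveals only which of its entries are equal to one another. Our tests exploit \eqref{eq:lift} using this information alone.

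\section{Main results}\label{sec:results}

\subsection{Substitution noise}

Our first theorem gives the counterexample.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1]$ and $\eta\in[0,1)$. For all sufficiently large $n$, there are a power of two $q\le(\log n)^{1+\epsilon}$ and a linear code $C\subseteq\F_q^n$ of dual distance at least $n^{\epsilon^2/700}$ for which the substitution problem has a test with
\[
\text{at most }(\log n)^{1+\epsilon}\text{ samples},\qquad
\text{time }\exp\big((\log n)^{1+\epsilon}\big),\qquad
\text{risk at most }n^{-\epsilon/20}.
\]
In particular, the subexponential permuted codes conjecture is false at every fixed noise rate $\eta<1$.
\end{theorem}

The code consists of multivariate polynomials evaluated at a random set of points, and it does not depend on $\eta$.

\begin{remark}
The polynomial-time conjecture is stated in terms of a security parameter $\lambda$, with $n,q,T\le\poly(\lambda)$ and dual distance $\lambda^{\Omega(1)}$. Taking $\lambda=\exp((\log n)^{1+\epsilon})$ in Theorem~\ref{thm:main} shows that it becomes false if the required dual distance is lowered to $\exp((\log\lambda)^{1-\epsilon})$.
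\end{remark}

The only properties of the code used by the test are pairwise independence of its coordinates and a bound on $h_C$. The next theorem makes this precise.

\begin{theorem}\label{thm:sub}
Let $C\subseteq\F_q^n$ have dual distance at least $3$, let $\eta\in[0,1)$, and let $\tau\ge2$ be an integer. Define
\begin{align}\label{eq:Lb}
L:=\left\lceil\frac{2\log n}{\log((\tau+1)/2)}\right\rceil,\qquad b:=2\big\lceil4\sqrt{qL}\,\big\rceil,
\end{align}
and suppose that $16\max\{L,\tau\}\le q\le n$. Then the substitution problem has a test that uses $b$ samples, runs in time $\poly(n)\,q^{O(b)}$, and has risk at most
\[
\frac{100\,b^2}{(1-\eta)^{4L}}\cdot\frac{h_C(\tau b)}{n}.
\]
\end{theorem}

The number of samples is just large enough for a typical column to contain $L$ disjoint collisions. The test relies on only these $2L$ entries of the column. When $\tau\to\infty$, we have $L=o(\log n)$, so a constant noise rate costs only a factor $n^{o(1)}$.

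\subsection{Erasures and permuted puzzles}

Under erasures every observed collision is genuine, and this allows a much better dependence on $q$.

\begin{theorem}\label{thm:erase}
Let $n\ge3$, let $C\subseteq\F_q^n$ have dual distance at least $2$, and let $\rho\in(0,1]$. Define
\begin{align}\label{eq:Dnub}
D:=\left\lceil\frac{12\log n}{\rho}\right\rceil,\qquad
\nu:=\left\lceil\frac{100q^2\log n}{\rho}\right\rceil,\qquad
b:=\left\lceil\frac{4\nu}{\rho}\right\rceil.
\end{align}
Then the erasure problem has a test that uses $bD$ samples, runs in time $\poly(n)\,b^{O(D)}$, and has risk at most
\[
800\left(\frac{\log b}{\rho}\right)^2\frac{h_C(D)}{n}.
\]
\end{theorem}

\begin{corollary}\label{cor:puzzle}
Fix $\beta\in(0,1)$ and let $w=\lfloor\beta n\rfloor$. The puzzle problem has a test with $\poly(n)$ samples and risk $o(1)$ that runs in time
\begin{itemize}
\item[(a)] $n^{O(\log n)}$, for every Reed--Solomon code with $q\le\poly(n)$ and dimension $2\le k=o(n/\log^3n)$;
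\item[(b)] $n^{O(\log\log n)}$, for the codes of Theorem~\ref{thm:main}.
\end{itemize}
\end{corollary}

Part (a) includes the dimension $k=n^{1/5}$ used for the pseudorandom codes of \cite{CGGMW}. The subexponential security of that construction therefore cannot be based on the corresponding puzzle assumption. The construction itself uses substitution noise, and the corollary does not break it.

\subsection{The subspace sieve}

Both tests associate with column $j$ a \emph{list} $A_j\subseteq\F_q^N$ of candidates for a lifted version of $z_j$. They then run the following procedure.

\begin{quote}
\textbf{Algorithm 1.} \emph{Input:} lists $A_1,\dots,A_n\subseteq\F_q^N$, a number $p\in(0,1]$, and an integer $R\ge1$.
\begin{enumerate}
\item Set $M:=\lfloor pn/(2R)\rfloor$. Order $[n]$ uniformly at random, and split the first $MR$ indices into consecutive batches $B_1,\dots,B_R$ of size $M$.
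\item Set $U_0:=\F_q^N$. For $r=1,\dots,R$, compute
\[
U_r:=\spn\bigcup_{j\in B_r}(U_{r-1}\cap A_j).
\]
\item Output ``code'' if $U_R\ne\{0\}$, and ``null'' otherwise.
\end{enumerate}
\end{quote}

\begin{definition}
A random subset $A$ of a finite-dimensional vector space is \emph{$\theta$-contracting} if $\EE\dim\spn(U\cap A)\le\theta\dim U$ for every fixed subspace $U$.
\end{definition}

\begin{proposition}\label{prop:sieve}
Algorithm~1 has the following guarantees.
\begin{itemize}
\item[(a)] If the lists are independent and $n^{-2}$-contracting, and $N\le n^{R-1}$, then it outputs ``code'' with probability at most $1/n$.
\item[(b)] Fix the lists. Suppose that there are a set $G\subseteq[n]$ with $|G|\ge pn$ and nonzero vectors $v_j\in A_j$, $j\in G$, whose span has dimension at most $h$. Then it outputs ``null'' with probability at most $4R^2h/(p^2n)$.
\end{itemize}
\end{proposition}

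A one-round rank test would need the null value of $\dim U_1$ almost exactly, which appears difficult because the lists overlap heavily. By iterating, we need only an upper bound on an expectation.

\section{Proofs of main results}\label{sec:proofs}

We start with the sieve. We then construct the lists for substitutions, the codes of Theorem~\ref{thm:main}, and the lists for erasures.

\subsection{Proof of Proposition~\ref{prop:sieve}}

For part (a), condition on the ordering. The lists in batch $r$ are independent of $U_{r-1}$, and so
\[
\EE\dim U_r\le Mn^{-2}\,\EE\dim U_{r-1}\le n^{-1}\,\EE\dim U_{r-1}.
\]
Thus $\Pr\{U_R\ne\{0\}\}\le\EE\dim U_R\le Nn^{-R}\le1/n$.

Part (b) is a leave-one-out argument of the kind used in matroid sampling \cite{Kar}. Call an index \emph{spare} if it lies in no batch, and let $J$ be the first spare index in the ordering. Say that $j\in G$ is \emph{lost in round $r$} if $v_j\in U_{r-1}\setminus U_r$.

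Condition on $B_1,\dots,B_{r-1}$ and on the set $B:=B_r\cup\{J\}$. This fixes $U_{r-1}$ and the set
\[
B':=\{j\in B\cap G\mid v_j\in U_{r-1}\},
\]
and leaves $J$ uniform in $B$. Every $v_j$ with $j\in B'\setminus\{J\}$ belongs to $U_r$. Therefore, if $J$ is lost in round $r$, then $J\in B'$ and $v_J$ is outside the span of the other vectors indexed by $B'$. The vectors with this property are linearly independent, so there are at most $h$ of them. Hence $J$ is lost in round $r$ with probability at most $h/(M+1)$.

By symmetry among the spare positions, the expected number of spare indices that are ever lost is at most $nRh/(M+1)$. If $U_R=\{0\}$, then every spare index in $G$ is lost, and there are at least $|G|-MR\ge pn/2$ of these. Markov's inequality and the bound $M+1>pn/(2R)$ give
\[
\Pr\{U_R=\{0\}\}\le\frac{2Rh}{p(M+1)}\le\frac{4R^2h}{p^2n}.
\]
\qed

\subsection{Proof of Theorem~\ref{thm:sub}}

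The hypotheses and definition~\eqref{eq:Lb} imply
\begin{align}\label{eq:params}
32L\le b\le4q,\qquad b^2\ge64qL.
\end{align}
Set $D:=\tau b$, and let $\phi:\F_q^b\to\F_q^N$ list the monomials of degree at most $D$. The constant monomial ensures that $\phi(z)\ne0$, and
\begin{align}\label{eq:N}
N=\binom{(\tau+1)b}{b}\le\big(e(\tau+1)\big)^b\le q^b\le n^b.
\end{align}
Vectors with very many collisions are compatible with too many columns. We exclude them by restricting attention to
\[
\Omega:=\{z\in\F_q^b\mid\coll(z)\le b^2/(4\tau)\}.
\]

A \emph{matching} is a sequence of $L$ pairwise disjoint two-element subsets of $[b]$. Given an observed column $y\in\F_q^b$, choose $\Theta$ uniformly among the matchings that consist of collisions of $y$, and set
\begin{align}\label{eq:list}
A(y):=\{\phi(z)\mid z\in\Omega,\ z_s=z_t\text{ for every }\{s,t\}\in\Theta\}.
\end{align}
If there is no such matching, set $A(y):=\emptyset$. The choices for different columns are independent.

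The next two lemmas supply the hypotheses of Proposition~\ref{prop:sieve}.

\begin{lemma}\label{lem:contract}
If $y$ is uniform in $\F_q^b$, then $A(y)$ is $(2/(\tau+1))^L$-contracting.
\end{lemma}

\begin{lemma}\label{lem:survive}
Let $z$ be uniform in $\F_q^b$. Let $y$ be obtained by applying a fixed alphabet permutation to each entry of $z$, followed by substitution noise of rate $\eta$. Then
\[
\Pr\{\phi(z)\in A(y)\}\ge\tfrac12(1-\eta)^{2L}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Run Algorithm~1 on the lists \eqref{eq:list}, with $R:=b+1$ and $p:=(1-\eta)^{2L}/4$. Enumerating the matchings and the points of $\Omega$, and performing Gaussian elimination in $\F_q^N$, takes time $\poly(n)\,q^{O(b)}$.

Under the null, the lists are independent. They are $n^{-2}$-contracting by Lemma~\ref{lem:contract} and the choice of $L$. By \eqref{eq:N} and Proposition~\ref{prop:sieve}(a), the error probability is at most $1/n$.

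Under the code distribution, let $G:=\{j\mid\phi(z_j)\in A_j\}$. Since the dual distance is at least $3$, the true columns are uniform and pairwise independent. The events $\{j\in G\}$ are therefore pairwise independent, and Lemma~\ref{lem:survive} gives $\EE|G|\ge2pn$. By Chebyshev's inequality,
\[
\Pr\{|G|<pn\}\le\frac{4}{\EE|G|}\le\frac{2}{pn}.
\]
When $|G|\ge pn$, inequality~\eqref{eq:lift} lets us apply Proposition~\ref{prop:sieve}(b) with $v_j=\phi(z_j)$ and $h=h_C(D)$. The risk is thus at most
\[
\frac1n+\frac2{pn}+\frac{4(b+1)^2h_C(D)}{p^2n}
\le\frac{9+64(b+1)^2}{(1-\eta)^{4L}}\cdot\frac{h_C(D)}n.
\]
Since $b\ge32$, we have $9+64(b+1)^2\le100b^2$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:contract}}

We first bound the effect of a single equation. The estimate is in the spirit of Green's hyperplane restriction theorem \cite{Gre}, with a random equation $x_s=x_t$ in place of a generic hyperplane.

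Fix $Z\subseteq\Omega$ and a set of at least $3b/4$ indices in $[b]$. Let $\{s,t\}$ be a uniform pair from that set, and put $Z':=\{z\in Z\mid z_s=z_t\}$. We claim that
\begin{align}\label{eq:onestep}
\EE H_{Z'}(D)\le\frac{2}{\tau+1}H_Z(D).
\end{align}

Restriction from $Z$ to $Z'$ maps the functions of degree at most $D$ on $Z$ onto those on $Z'$. Its kernel contains every function $(x_s-x_t)f$ with $\deg f\le D-1$. Since $x_s-x_t$ is nonzero at exactly the points of $Z\setminus Z'$, these functions form a space of dimension $H_{Z\setminus Z'}(D-1)$. Consequently,
\begin{align}\label{eq:exact}
H_{Z'}(D)\le H_Z(D)-H_{Z\setminus Z'}(D-1).
\end{align}

Fix a set $I\subseteq Z$ of $H_Z(D-1)$ points whose evaluation functionals on polynomials of degree at most $D-1$ are independent. Then $H_{Z\setminus Z'}(D-1)\ge|I\setminus Z'|$. Because $b\ge32$, there are at least $b^2/4$ choices of $\{s,t\}$. By the definition of $\Omega$, each point of $I$ therefore lies in $Z'$ with probability at most $1/\tau$. It follows that
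\[
\EE H_{Z\setminus Z'}(D-1)\ge\Big(1-\frac1\tau\Big)H_Z(D-1)
\ge\Big(1-\frac1\tau\Big)\frac{D}{D+b}H_Z(D)=\frac{\tau-1}{\tau+1}H_Z(D),
\]
where the second inequality is Lemma~\ref{lem:growth} in the appendix. Together with \eqref{eq:exact}, this proves \eqref{eq:onestep}.

Now fix a subspace $U\subseteq\F_q^N$ and let $Z_0:=\{z\in\Omega\mid\phi(z)\in U\}$. For every set $Z$ we have $H_Z(D)=\dim\spn\phi(Z)$, so $H_{Z_0}(D)\le\dim U$. If $y$ has no matching of collisions, then $A(y)$ is empty, and so we may condition on the existence of one. The conditional law of $\Theta$ is invariant under permutations of $[b]$, and is hence uniform over all matchings.

Let $Z_i$ be the set of points of $Z_0$ that satisfy the first $i$ equations of $\Theta$. Given the first $i-1$ pairs, the $i$th pair is uniform among the unused indices, of which there are at least $b-2L\ge3b/4$. Applying \eqref{eq:onestep} $L$ times yields
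\[
\EE\dim\spn(U\cap A(y))=\EE H_{Z_L}(D)\le\Big(\frac2{\tau+1}\Big)^L\dim U.
\]
\qed

\subsubsection{Proof of Lemma~\ref{lem:survive}}

We begin by showing that a uniform $y$ has a matching of collisions with probability at least $5/6$. Scan its entries in order, keeping a pool of unpaired indices. If the current symbol occurs in the pool, pair the two indices and remove the earlier one from the pool. Otherwise, add the current index to the pool.

The symbols in the pool are always distinct. During the last $b/2$ steps, as long as fewer than $L$ pairs have been formed, the pool has at least $b/2-2L\ge b/4$ members. Each such step forms a pair with conditional probability at least $b/(4q)$. Let $X\sim\Bin(b/2,b/(4q))$. Its mean $\mu=b^2/(8q)$ is at least $8L$ by \eqref{eq:params}. Stochastic domination and Chebyshev's inequality give
\begin{align}\label{eq:match}
\Pr\{y\text{ has no matching of collisions}\}\le\Pr\{X<L\}\le\frac{\mu}{(7\mu/8)^2}\le\frac8{49}<\frac16.
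\end{align}

Let $\pi$ be the alphabet permutation, and let $K\subseteq[b]$ be the set of entries that the noise does not resample. The vector $y$ is uniform and independent of $K$. Given $(y,K)$, we have $z_s=\pi^{-1}(y_s)$ for $s\in K$, and the other entries of $z$ are independent and uniform.

For the analysis, let $\Theta$ be an arbitrary fixed matching when $y$ has no matching of collisions. Let $\mathcal E$ be the event that all $2L$ indices of $\Theta$ lie in $K$. Its conditional probability given $(y,\Theta)$ is always $(1-\eta)^{2L}$. In particular, $y$ remains uniform given $\mathcal E$, and \eqref{eq:match} holds conditionally on $\mathcal E$.

Given $(y,K,\Theta)$, a pair inside $K$ is a collision of $z$ only if it is a collision of $y$. Any other pair is a collision of $z$ with probability $1/q$. Hence
\[
\EE[\coll(z)\mid\mathcal E]\le\EE\coll(y)+\frac1q\binom b2\le\frac{b^2}q,
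\]
and Markov's inequality gives $\Pr\{z\notin\Omega\mid\mathcal E\}\le4\tau/q\le1/4$.

If $\mathcal E$ occurs, $y$ has a matching of collisions, and $z\in\Omega$, then $\phi(z)\in A(y)$. This happens with probability at least $(1-\eta)^{2L}(1-\frac16-\frac14)\ge\frac12(1-\eta)^{2L}$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We need codes over a small alphabet that have both large dual distance and slowly growing powers.

\begin{lemma}\label{lem:code}
Let $q$ be a prime power, and let $m\ge1$ and $2\le\tau<q$ be integers. Put $\gamma:=\log\tau/\log q$ and $t:=2\lceil4/\gamma\rceil+2$. For every $1\le n\le(q/\tau)^m$, there is a linear code $C\subseteq\F_q^n$ with dual distance greater than $q^{\gamma^2m/2}$ such that
\[
h_C(D)\le(t\tau D)^m\qquad\text{for all }D\ge1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, $n$ is large in terms of $\epsilon$ and $\eta$. Set
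\[
\tau:=\lceil(\log n)^{\epsilon/9}\rceil,\qquad
q:=\text{the power of two in }[\tau^8\log n,\,2\tau^8\log n),\qquad
m:=\left\lceil\frac{\log n}{\log(q/\tau)}\right\rceil.
\]
Then $q\le(\log n)^{1+\epsilon}$ and $n\le(q/\tau)^m\le qn$. Also, $\gamma\to\epsilon/(9+8\epsilon)\ge\epsilon/17$, so that $\gamma\ge\epsilon/18$ and $t$ is bounded. Since $q^m\ge n$, the code of Lemma~\ref{lem:code} has dual distance greater than $n^{\gamma^2/2}\ge n^{\epsilon^2/700}$.

For $1\le D\le\tau^5\log n$, we have $t\tau D\le tq/\tau^2$. Using $m\ge\log n/\log q$, we obtain
\begin{align}\label{eq:hsmall}
h_C(D)\le(t/\tau)^m(q/\tau)^m\le qn\cdot n^{-\log(\tau/t)/\log q}=n^{1-\gamma+o(1)}.
\end{align}

Now apply Theorem~\ref{thm:sub} with the same $\tau$. Here $L=O(\log n/\log\log n)$, so its hypotheses hold and $(1-\eta)^{-4L}=n^{o(1)}$. Moreover,
\[
b\le8\sqrt{qL}+2\le\tau^4\log n\le(\log n)^{1+\epsilon}.
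\]
Thus \eqref{eq:hsmall} applies to $D=\tau b$, and the risk is at most $n^{-\gamma+o(1)}\le n^{-\epsilon/20}$. The logarithm of the running time is $O(\tau^4\log n\log q)$, which is less than $(\log n)^{1+\epsilon}$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:code}}

Let $\mathcal P$ be the space of polynomials in $m$ variables that have degree less than $\tau$ in each variable. Each point $x\in\F_q^m$ defines an evaluation functional $\ell_x\in\mathcal P^*$. For $B\subseteq\F_q^m$, put
\[
\rk(B):=\dim\spn\{\ell_x\mid x\in B\},\qquad
\cl(B):=\{x\in\F_q^m\mid\rk(B\cup\{x\})=\rk(B)\}.
\]
Write $d:=q^{\gamma^2m/2}$ and $s:=\lceil4/\gamma\rceil$, so that $t=2(s+1)$. Lemma~\ref{lem:box} in the appendix gives $|\cl(B)|^\gamma\le\rk(\cl(B))\le|B|$. Therefore
\begin{align}\label{eq:closure}
|\cl(B)|\le q^{\gamma m/2}\qquad\text{whenever }|B|\le d.
\end{align}

\paragraph{Step 1: Choosing the evaluation points.} Let $S$ be a uniform $n$-element subset of $\F_q^m$. A fixed set of $i$ points lies in $S$ with probability at most $(n/q^m)^i\le q^{-\gamma mi}$.

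Call a pair $(B_0,B_1)$ of subsets of $S$ \emph{bad} if $1\le|B_0|\le d$, $B_1\subseteq\cl(B_0)\setminus B_0$, and $|B_1|=s|B_0|$. By \eqref{eq:closure}, the expected number of bad pairs is at most
\[
\sum_{u\ge1}q^{mu}\,q^{\gamma msu/2}\,q^{-\gamma msu}\le\sum_{u\ge1}q^{-mu}=\frac1{q^m-1}<1.
\]
Fix a set $S$ with no bad pair. Then
\begin{align}\label{eq:expand}
|B|<(s+1)\rk(B)\qquad\text{for all }B\subseteq S\text{ with }1\le|B|\le d.
\end{align}
Indeed, if this failed for $B$, then a basis $B_0\subseteq B$ and any $s|B_0|$ other points of $B$ would form a bad pair.

Let $C$ consist of the evaluations on $S$ of all polynomials with degree at most $t(\tau-1)$ in each variable. Counting monomials gives $h_C(D)\le(t(\tau-1)D+1)^m\le(t\tau D)^m$.

\paragraph{Step 2: Bounding the dual distance.} Fix $B\subseteq S$ with $|B|\le d$, and fix $x\in B$. It suffices to find a codeword that equals $1$ at $x$ and vanishes on $B\setminus\{x\}$.

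Consider the images of the functionals $\ell_y$, $y\in B\setminus\{x\}$, in the quotient $\mathcal P^*/\spn\{\ell_x\}$. A nonempty set $B'\subseteq B\setminus\{x\}$ has rank $r':=\rk(B'\cup\{x\})-1$ in this quotient. We have $r'\ge1$, because $\mathcal P$ contains all affine functions. By \eqref{eq:expand},
\[
|B'|<(s+1)(r'+1)\le tr'.
\]
Fact~\ref{fact:edmonds} therefore partitions $B\setminus\{x\}$ into sets $B^{(1)},\dots,B^{(t)}$ that are independent in the quotient.

For each $i$, the functionals indexed by $B^{(i)}\cup\{x\}$ are independent in $\mathcal P^*$. Hence some $f_i\in\mathcal P$ equals $1$ at $x$ and vanishes on $B^{(i)}$. The product $f_1\cdots f_t$ gives the required codeword.
\qed

\subsection{Proof of Theorem~\ref{thm:erase}}

In this section, $D$, $\nu$ and $b$ are given by \eqref{eq:Dnub}. Let $E:=\F_q^b/\spn\{\mathbf 1\}$, and write $[v]$ for the class of $v$ in $E$. For a partly erased vector $y$ of length $b$, define the subspace
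\[
V(y):=\{[v]\in E\mid v_s=v_t\text{ whenever }y_s\text{ and }y_t\text{ are revealed and equal}\}.
\]
One such subspace contracts only slightly, but tensor products amplify the effect.

\begin{lemma}\label{lem:block}
If the entries of a uniform vector $y\in\F_q^b$ are revealed independently with probability $\rho$, then $V(y)$ is $(1-\rho/6)$-contracting.
\end{lemma}

\begin{lemma}\label{lem:tensor}
If $V_1,\dots,V_D$ are independent $\theta$-contracting random subspaces of $E$, then the subspace $V_1\otimes\cdots\otimes V_D$ of $E^{\otimes D}$ is $\theta^D$-contracting.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:erase}]
Split the $bD$ rows into $D$ blocks of size $b$. Let $y_j^g$ and $z_j^g$ be the parts of the $j$th observed and true columns in block $g$. Define
\[
A_j:=V(y_j^1)\otimes\cdots\otimes V(y_j^D),\qquad v_j:=[z_j^1]\otimes\cdots\otimes[z_j^D].
\]
The ambient dimension is $N=(b-1)^D$. Run Algorithm~1 with
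\[
p:=1,\qquad R:=1+\left\lceil\frac{D\log b}{\log n}\right\rceil\le\frac{14\log b}\rho.
\]
The lists are subspaces, so they can be stored and intersected using bases. The running time is $\poly(n)\,b^{O(D)}$.

Under the null, the lists are independent. By Lemmas~\ref{lem:block} and~\ref{lem:tensor}, they contract by the factor $(1-\rho/6)^D\le n^{-2}$. Proposition~\ref{prop:sieve}(a) bounds the error probability by $1/n$.

Under the code distribution, we always have $v_j\in A_j$, because $\pi_j$ is injective. The vector $v_j$ is zero only if some $z_j^g$ is constant. The probability that this happens for any $j$ is at most $nDq^{1-b}\le nb\,2^{1-b}\le1/n$, since $b\ge1600\log n$.

Use the coordinates $[v]\mapsto(v_s-v_1)_{s\ge2}$ on $E$. As a function of $j$, each coordinate of $v_j$ is then a product of $D$ differences of codewords, permuted by $\sigma$. The $v_j$ consequently span a space of dimension at most $h_C(D)$. By Proposition~\ref{prop:sieve}(b), the risk is at most
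\[
\frac{2+4R^2h_C(D)}n\le800\Big(\frac{\log b}\rho\Big)^2\frac{h_C(D)}n.\qedhere
\]
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:block}}

Fix a subspace $U\subseteq E$ of dimension $r$. For $s\in[b]$, let $\ell_s\in U^*$ be the functional $[v]\mapsto v_s-v_1$. The differences $\ell_s-\ell_t$ span $U^*$.

We generate $y$ from three independent objects: a uniform ordering $s_1,\dots,s_b$ of $[b]$, independent uniform symbols $a_1,\dots,a_b$, and a number $K\sim\Bin(b,\rho)$. For $i\le K$, entry $s_i$ is revealed with symbol $a_i$. For every $i\le b$, define
\[
W_i:=\spn\{\ell_{s_j}-\ell_{s_{j'}}\mid j,j'\le i,\ a_j=a_{j'}\},\qquad r_i:=r-\dim W_i.
\]
The sequence $(r_i)$ is nonincreasing, and $\dim(U\cap V(y))=r_K$.

Let $\mathcal F$ be the event that all $q$ symbols occur among $a_1,\dots,a_\nu$. Fix $\nu\le i<b$, and condition on an outcome of the first $i$ indices and symbols for which $\mathcal F$ holds. Work in the quotient $U^*/W_i$. All used indices that carry the same symbol $a$ have the same image $P_a$ in this quotient. We have $r_{i+1}=r_i-1$ exactly when the image of $\ell_{s_{i+1}}$ differs from $P_{a_{i+1}}$.

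Let $u$ be the dimension of the affine hull of the points $P_a$. We bound the probability of a decrease in two ways.
\begin{itemize}
\item The images of $\ell_1,\dots,\ell_b$ have affine dimension $r_i$. At least $r_i-u$ of the indices therefore have images outside the affine hull of the $P_a$, and these indices are unused. The probability is thus at least $(r_i-u)/b$.
\item There are at least $u+1$ distinct points among the $P_a$. Whichever index comes next, at least $u$ symbols cause a decrease. The probability is thus at least $u/q$.
\end{itemize}
The larger of the two bounds is at least $r_i/(b+q)$. Iterating from $i=\nu$ to $i=2\nu-1$, we obtain
\[
\EE[r_{2\nu}\mathbf 1_{\mathcal F}]\le r\Big(1-\frac1{b+q}\Big)^\nu\le re^{-\rho/5}\le r(1-0.18\rho),
\]
where we used $b+q\le5\nu/\rho$.

A union bound gives $\Pr\{\mathcal F^c\}\le qe^{-\nu/q}\le q^2/\nu\le\rho/100$. Since $\EE K\ge4\nu$, Chebyshev's inequality gives $\Pr\{K<2\nu\}\le1/\nu\le\rho/400$. Altogether,
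\[
\EE r_K\le r\Big(1-0.18\rho+\frac\rho{100}+\frac\rho{400}\Big)\le r\Big(1-\frac\rho6\Big).
\]
\qed

\subsubsection{Proof of Lemma~\ref{lem:tensor}}

Let $V$ be a $\theta$-contracting random subspace of $E$, and let $E'$ be any space with basis $e_1,\dots,e_k$. We first show that $V\otimes E'$ is $\theta$-contracting. For a subspace $U\subseteq E\otimes E'$, define its spaces of leading coefficients by
\[
U^{(i)}:=\Big\{x_i\ \Big|\ \sum_{j\ge i}x_j\otimes e_j\in U\text{ for some }x_{i+1},\dots,x_k\in E\Big\}\subseteq E.
\]
These are the successive quotients of a filtration of $U$, so $\dim U=\sum_i\dim U^{(i)}$. The $i$th space of leading coefficients of $U\cap(V\otimes E')$ is contained in $U^{(i)}\cap V$. Hence
\[
\EE\dim\big(U\cap(V\otimes E')\big)\le\sum_i\EE\dim(U^{(i)}\cap V)\le\theta\dim U.
\]

The product $V_1\otimes\cdots\otimes V_D$ is the intersection of the $D$ independent subspaces $E^{\otimes(g-1)}\otimes V_g\otimes E^{\otimes(D-g)}$. We have just shown that each of them is $\theta$-contracting. Intersecting with them one at a time proves the lemma.
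\qed

\subsection{Proof of Corollary~\ref{cor:puzzle}}

We convert puzzle samples into erased samples, following \cite[Proposition~3.4]{CGGMW} in using co-occurrence to recover the columns. Call the sets $\pi(\{i\}\times\F_q)$, $i\in[n]$, the \emph{classes}. Two distinct elements of one class never appear in the same sample.

Under both hypotheses the dual distance is at least $3$. Two given elements of different classes are therefore the first two entries of a sample with probability $(nq)^{-2}$. After $\lceil3(nq)^2\log(nq)\rceil$ samples, all such pairs have appeared together, except with probability at most $1/(nq)$. This identifies the classes. Numbering the classes and their elements in lexicographic order determines a key $(\sigma,\pi_1,\dots,\pi_n)$ that depends only on $\pi$.

For each further sample, draw $K\sim\mathrm{Poisson}(w/2)$ and keep only the first $K$ entries. If the sample had an unlimited number of entries, this would reveal the columns independently, each with probability $\rho=1-e^{-w/(2n)}=\Theta(1)$. Since $\Pr\{K>w\}\le(e/4)^{w/2}$, we can simulate $\poly(n)$ erased samples with total variation error $o(1)$.

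Now apply Theorem~\ref{thm:erase}, in which $D=O(\log n)$. In case (a), we have $b\le\poly(n)$, so the time is $n^{O(\log n)}$. By \eqref{eq:rs}, the risk of the erasure test is $O(k\log^3n/n)=o(1)$. In case (b), we have $b\le\poly(\log n)$, so the time is $n^{O(\log\log n)}$, and the risk is $o(1)$ by \eqref{eq:hsmall}.
\qed

\section{Discussion}\label{sec:discussion}

Polynomial dual distance does not guarantee subexponential security, even when coordinate permutations, alphabet permutations and constant noise are used together. A corrected subexponential conjecture must exclude the codes covered by Theorem~\ref{thm:sub}, for example through a condition on the alphabet size or on the growth of $h_C$. For puzzles that reveal a constant fraction of the symbols, it must also exclude Reed--Solomon codes of the dimensions in Corollary~\ref{cor:puzzle}.

Several questions are not settled here. Our tests take superpolynomial time at polynomial dual distance, so both polynomial-time conjectures remain open. Theorem~\ref{thm:sub} takes time exponential in $\sqrt q$, and so gives no quasi-polynomial attack on the Reed--Solomon instance with substitutions \cite[Conjecture~3.2]{CGGMW}. It also requires a growing alphabet, and says nothing about binary codes. Finally, the risk bound of Theorem~\ref{thm:erase} is vacuous for the sparse samples in the revised toy conjecture of \cite{BW}, and we do not claim an attack on the retrieval schemes of \cite{BIPW,CHR}.

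\appendix

\section{Auxiliary results}

\subsection{Two standard facts}

A set $\Delta\subseteq\mathbb Z_{\ge0}^m$ is \emph{down-closed} if it is closed under decreasing any positive coordinate by one. The first fact describes the standard monomials of the ideal of $Z$ under a graded monomial order.

\begin{fact}[{\cite[Chapters 5 and 9]{CLO}}]\label{fact:standard}
For every $Z\subseteq\F_q^m$, there is a down-closed set $\Delta\subseteq\{0,\dots,q-1\}^m$ such that the monomials $x^e$, $e\in\Delta$, form a basis of the functions on $Z$, and
\[
H_Z(D)=\#\{e\in\Delta\mid e_1+\dots+e_m\le D\}\qquad\text{for every }D\ge0.
\]
\end{fact}

The second fact is the matroid partition theorem for vectors.

\begin{fact}[\cite{Edm}]\label{fact:edmonds}
If every subfamily $B$ of a finite family of vectors satisfies $|B|\le t\dim\spn B$, then the family can be partitioned into $t$ linearly independent subfamilies, some of which may be empty.
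\end{fact}

\subsection{Growth of Hilbert functions}

The next bound is a weak form of Macaulay's growth theorem, and has a short direct proof.

\begin{lemma}\label{lem:growth}
For $Z\subseteq\F_q^b$ and $D\ge1$, we have $D\,H_Z(D)\le(D+b)\,H_Z(D-1)$.
\end{lemma}

\begin{proof}
Take $\Delta$ from Fact~\ref{fact:standard}. Let $\Gamma_j$ be the set of nonnegative integer vectors $(e_0,e_1,\dots,e_b)$ that have sum $j$ and satisfy $(e_1,\dots,e_b)\in\Delta$. Then $|\Gamma_j|=H_Z(j)$.

For each $e\in\Gamma_D$ and each $i$ with $e_i>0$, send weight $e_i$ to the vector obtained by decreasing $e_i$ by one. That vector lies in $\Gamma_{D-1}$, because $\Delta$ is down-closed. Each $e\in\Gamma_D$ sends total weight $D$. Each $e'\in\Gamma_{D-1}$ receives at most $\sum_{i=0}^b(e'_i+1)=D+b$.
\end{proof}

\subsection{Rank of polynomials of bounded individual degree}

Nie and Wang \cite{NW} used standard monomials to bound the size of closures with respect to total degree. We need a version for individual degree that is effective for small sets.

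\begin{lemma}\label{lem:box}
Let $2\le\tau<q$ and $\gamma=\log\tau/\log q$. For every $Z\subseteq\F_q^m$, the polynomials with degree less than $\tau$ in each variable restrict to a space of dimension at least $|Z|^\gamma$ on $Z$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:standard}, it suffices to show that every down-closed $\Delta\subseteq\{0,\dots,q-1\}^m$ satisfies
\[
\big|\Delta\cap\{0,\dots,\tau-1\}^m\big|\ge|\Delta|^\gamma.
\]
We use induction on $m$, the case $m=0$ being trivial. The slices of $\Delta$ along the last coordinate are down-closed, with sizes $a_0\ge\dots\ge a_{q-1}$. By the induction hypothesis, the left side is at least $\sum_{i<\tau}a_i^\gamma$.

Put $a:=a_{\tau-1}$, and consider the function
\[
F(u_0,\dots,u_{\tau-1}):=\sum_{i<\tau}u_i^\gamma-\Big((q-\tau)a+\sum_{i<\tau}u_i\Big)^\gamma
\]
on $[a,\infty)^\tau$. It is nondecreasing in each variable, by concavity of $u\mapsto u^\gamma$. Moreover, $F(a,\dots,a)=(\tau-q^\gamma)a^\gamma=0$. Thus $F(a_0,\dots,a_{\tau-1})\ge0$. Since $|\Delta|\le(q-\tau)a+\sum_{i<\tau}a_i$, the claim follows.
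\end{proof}

\end{document}
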